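\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On duals and quotients of stable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that stability in the sense of Krivine and Maurey passes neither to duals nor to quotients of reflexive spaces, even if renorming is allowed. Given $1<p<\infty$ and a space $Y$ with a boundedly complete $1$-unconditional basis, we construct a reflexive stable space $Z(Y,p)$ that has the $p$-convexification of $Y$ as a quotient. Thus the reflexive Garling sequence spaces, the original Tsirelson space, and all superreflexive spaces with an unconditional basis are quotients of reflexive stable spaces. In particular, the dual of a reflexive stable space may contain a subsymmetric basic sequence that is not symmetric. We also prove that this cannot happen in the dual of a superreflexive stable space.
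\end{abstract}

\maketitle

\section{Introduction, notation, and terminology}\label{sec:intro}

\noindent A Banach space $Z$ is said to be \textbf{stable} if
\[
\lim_k\lim_m\Vert x_k+y_m\Vert=\lim_m\lim_k\Vert x_k+y_m\Vert
\]
for all bounded sequences $(x_k)_{k=1}^\infty$ and $(y_m)_{m=1}^\infty$ in $Z$ for which the limits involved exist. Krivine and Maurey \cite{KM81} isolated this condition in order to extend Aldous' theorem on subspaces of $L_1$ \cite{Al81}, and they proved that every infinite-dimensional stable space contains some $\ell_r$. The class of stable spaces includes $L_p$ for $1\le p<\infty$, and it is closed under taking subspaces, $\ell_p$-sums, and Bochner spaces $L_p(Z)$. See \cite{Ga82,GL81,GD92} for the linear theory and \cite{Ra83,Ka07,BS19} for its role in nonlinear geometry.

Duals and quotients are missing from this list of operations. Without reflexivity there is nothing to ask, since $c_0$, which has no stable renorming, is a quotient of $\ell_1$ and a subspace of $\ell_1^*$. For reflexive spaces two questions remain.
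\begin{itemize}
\item Is the dual of a reflexive stable space isomorphic to a stable space?
\item Is every quotient of a reflexive stable space isomorphic to a stable space? If it is infinite-dimensional, must it at least contain some $\ell_r$?
\end{itemize}
We regard these questions as folklore, and we know of no answer to them in the literature. We answer them in the negative.

One of our counterexamples uses the work of Albiac, Ansorena, and Wallis \cite{AAW} on an example of Garling \cite{Ga68}. For a nonincreasing sequence of positive numbers $\ww=(w_n)_{n=1}^\infty\in c_0\setminus\ell_1$ with $w_1=1$, and $1\le p<\infty$, the \textbf{Garling sequence space} $g(\ww,p)$ is defined by the norm
\[
\Vert (a_n)_{n=1}^\infty\Vert_{g(\ww,p)}=\sup_\phi\left(\sum_{n=1}^\infty |a_{\phi(n)}|^pw_n\right)^{1/p},
\]
where $\phi$ runs over the increasing maps from $\NN$ into $\NN$. The weight that a coordinate receives is determined by the coordinates selected before it. This dependence on the past makes the canonical basis subsymmetric but not symmetric \cite{AAW,AALW}, and so it rules out a stable renorming. Lemma~\ref{lem:decouple} below loosely resembles the proof of \cite[Theorem 3.4]{AAW}, which rests on the fact that a remote block with small coefficients hardly notices a fixed piece of its past.

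Our construction makes the past of a coordinate part of the index set. Each coordinate is replaced by finitely many copies, one for each possible past. A vector whose labels are consistent with one another is measured as in the original space. An arbitrary remote block, however, can keep track of only a few of the blocks that precede it, and this yields stability. Summing over the labels is a quotient map that restores the order-sensitive norm.

The closest earlier result we know is due to Argyros and Raikoftsalis \cite{AR12}, who showed that every separable reflexive space is a quotient of a reflexive $\ell_p$-saturated space. Lifting the unit ball of a space to the branches of a tree is a device from that line of work (see also \cite{AF00}), and we mix two lattice norms by means of a Calder\'on product \cite{Ca64}. Stability is much more restrictive than $\ell_p$-saturation, and the theorem of \cite{AR12} is false with stable spaces in place of $\ell_p$-saturated ones (Remark~\ref{rem:T}).

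The spaces $Z(Y,p)$ are defined in Section~\ref{sec:prel}, and in Section~\ref{sec:main} we prove that they are reflexive and stable. Section~\ref{sec:dual} contains the answers to the above questions. In Section~\ref{sec:super} we show that superreflexivity changes the picture: the dual of a superreflexive stable space need not be stable, but all its subsymmetric basic sequences are symmetric.

The rest of this section fixes our conventions. Scalars are real, and an \textbf{interval} is a finite interval of integers. For intervals $I$ and $J$ we write $I<J$ if $\max I<\min J$. The unit vectors of $c_{00}$ are denoted by $(\ee_n)_{n=1}^\infty$. Moduli, powers, products, and inequalities of sequences are understood coordinatewise. A basic sequence is \textbf{subsymmetric} if it is unconditional and equivalent to each of its subsequences, and \textbf{symmetric} if it is equivalent to each of its permutations. In the first case there is a constant $C$ such that it is $C$-equivalent to all its subsequences.

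If $(\ee_n)_{n=1}^\infty$ is a normalized $1$-unconditional basis of $Y$, the \textbf{$p$-convexification} $Y^{(p)}$ is the completion of $c_{00}$ under the norm $\Vert x\Vert=\Vert\,|x|^p\Vert_Y^{1/p}$. A space is \textbf{$\ell_p$-saturated} if each of its infinite-dimensional closed subspaces contains a copy of $\ell_p$. We denote by $T$ the Figiel--Johnson version \cite{FJ74} of Tsirelson's space, so that $T^*$ is the original space from \cite{Ts74}. Our general references are \cite{AK16} and \cite{LT79}.

\section{Preliminaries}\label{sec:prel}

\noindent We begin with the facts about stable spaces that we shall use.

\begin{theorem}[\cite{KM81}; see also \cite{GD92}]\label{thm:KM}
Let $Z$ be an infinite-dimensional stable Banach space.
\begin{itemize}
\item[(i)] If $(z_j(n))_{n=1}^\infty$, $1\le j\le k$, are bounded sequences in $Z$ and $\UU$ is a free ultrafilter on $\NN$, then
\[
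\lim_{n_1,\UU}\cdots\lim_{n_k,\UU}\Big\Vert\sum_{j=1}^k z_j(n_j)\Big\Vert
\]
does not depend on the order in which the limits are taken.
\item[(ii)] There is $1\le r<\infty$ such that $Z$ contains a $(1+\eps)$-isomorphic copy of $\ell_r$ for every $\eps>0$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:sym}
If a Banach space is isomorphic to a stable space, then all its subsymmetric basic sequences are symmetric.
\end{lemma}

\begin{proof}
We may assume that the norm is stable. Let $(x_n)_{n=1}^\infty$ be $C$-equivalent to its subsequences, and let $\sigma$ be a permutation of $\{1,\dots,k\}$. The iterated limit of $\Vert\sum_{j=1}^k a_jx_{n_j}\Vert$ in the natural order is within a factor $C$ of $\Vert\sum_{j=1}^k a_jx_j\Vert$. If the limit in $n_j$ is put in the $\sigma(j)$-th place, it is within a factor $C$ of $\Vert\sum_{j=1}^k a_jx_{\sigma(j)}\Vert$. Now apply Theorem~\ref{thm:KM}~(i).
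\end{proof}

The next statement combines James' reflexivity criterion with his distortion theorems (see \cite{AK16}).

\begin{theorem}\label{thm:James}
Suppose that a nonreflexive Banach space has an unconditional basis, and let $\eps>0$. Then the basis has a normalized block basic sequence that is $(1+\eps)$-equivalent to the canonical basis of $c_0$ or of $\ell_1$.
\end{theorem}

\begin{proposition}[\cite{Ga68,AAW}]\label{prop:Garling}
The unit vectors form a boundedly complete, $1$-unconditional, subsymmetric basis of $g(\ww,p)$, and $g(\ww,p)=g(\ww,1)^{(p)}$. If $\ww=(n^{-1/2})_{n=1}^\infty$, this basis is not symmetric.
\end{proposition}

\begin{proof}
The properties of the basis are in \cite[Proposition 2.4 and Theorem 3.1]{AAW}, and the identity is then clear. For the last claim it suffices to recall Garling's computation for $p=1$. The vector $\sum_{n=1}^r n^{-1/2}\ee_n$ has norm at least $\sum_{n=1}^r1/n$. The vector with the same coefficients in reverse order has norm at most $\sup_m\sum_{n=1}^m(n(m+1-n))^{-1/2}\le4$.
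\end{proof}

From here until the end of Section~\ref{sec:main} we fix $1<p<\infty$, its conjugate exponent $q$, and a space $Y$ in which $(\ee_n)_{n=1}^\infty$ is a normalized, $1$-unconditional, boundedly complete basis.

\begin{definition}
Let $\SSS$ be the set of all finite sequences $s=(s_1,\dots,s_n)$, $n\ge1$, such that each $s_j$ is a positive integer multiple of $2^{-j}$ and $\Vert\sum_{j=1}^n s_j\ee_j\Vert_Y\le2$. We call $s$ a \textbf{node} and $|s|=n$ its \textbf{level}. For $j\le|s|$ we put $s|j=(s_1,\dots,s_j)\in\SSS$, and for an interval $I$ we put
\[
[s]_I=\Big\Vert\sum_{j\in I,\ j\le|s|}s_j\ee_j\Big\Vert_Y.
\]
\end{definition}

There are only finitely many nodes at each level. Let $(\delta_s)_{s\in\SSS}$ be the unit vectors of $c_{00}(\SSS)$. For $A\subseteq\SSS$ we denote by $P_A$ the coordinate projection onto $A$. For an interval $I$, the symbol $P_I$ stands for the projection onto the nodes whose level lies in $I$. The linear map $Q\colon c_{00}(\SSS)\to c_{00}$ is defined by $Q\delta_s=\ee_{|s|}$.

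\begin{definition}
A \textbf{segment} is a vector of the form
\[
g_{s,i}=\frac{1}{[s]_{[i,|s|]}}\sum_{j=i}^{|s|}s_j\,\delta_{s|j},\qquad s\in\SSS,\ 1\le i\le|s|.
\]
For $u\in c_{00}(\SSS)$ we set
\[
\Vert u\Vert_W=\inf\Big\{\sum_\alpha\lambda_\alpha\colon |u|\le\sum_\alpha\lambda_\alpha g_\alpha\Big\},
\]
where the sums are finite, $\lambda_\alpha\ge0$, and each $g_\alpha$ is a segment.
\end{definition}

\begin{lemma}\label{lem:W}
The functional $\Vert\cdot\Vert_W$ is a lattice norm on $c_{00}(\SSS)$, and the following hold.
\begin{itemize}
\item[(i)] $\Vert Q|u|\,\Vert_Y\le\Vert u\Vert_W$ for all $u\in c_{00}(\SSS)$.
\item[(ii)] If $J\subseteq[i,|s|]$ is a nonempty interval, then $P_Jg_{s,i}$ is a segment multiplied by $[s]_J/[s]_{[i,|s|]}$. In particular,
\[
\Vert P_Jg_{s,i}\Vert_W\le\frac{[s]_J}{[s]_{[i,|s|]}}\le1.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\delta_s=g_{s,|s|}$, the functional is finite, and it is plainly a lattice seminorm. The map $Q$ is positive and sends segments to unit vectors of $Y$. This gives (i), and hence definiteness. The segment in (ii) is $g_{s|\max J,\,\min J}$.
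\end{proof}

\begin{definition}
A nonnegative $u\in c_{00}(\SSS)$ is a \textbf{majorant} of $z\in c_{00}(\SSS)$ if there is a nonnegative $\pi\in c_{00}(\SSS)$ such that
\[
|z|\le u^{1/p}\pi^{1/q}\qquad\text{and}\qquad\sum_{|s|=n}\pi(s)\le1\quad\text{for all }n\in\NN.
\]
The set of majorants of $z$ is denoted by $\MM(z)$, and we put
\[
\Vert z\Vert=\inf\{\Vert u\Vert_W^{1/p}\colon u\in\MM(z)\}.
\]
\end{definition}

\begin{lemma}\label{lem:maj}
Let $z,z'\in c_{00}(\SSS)$ and $u\in\MM(z)$.
\begin{itemize}
\item[(i)] If $|z'|\le|z|$, $v\in c_{00}(\SSS)$ is nonnegative, and $v\ge u$ on $\supp z'$, then $v\in\MM(z')$.
\item[(ii)] If $u'\in\MM(z')$ and no level meets both $\supp z$ and $\supp z'$, then $u+u'\in\MM(z+z')$.
\item[(iii)] If $u'\in\MM(z')$ and $0<\gamma<1$, then
\[
(1-\gamma)^{1-p}u+\gamma^{1-p}u'\in\MM(z+z').
\]
\item[(iv)] $(Q|z|)^p\le Qu$.
\end{itemize}
Moreover, $\Vert\cdot\Vert$ is a lattice norm on $c_{00}(\SSS)$, and $\Vert Qz\Vert_{Y^{(p)}}\le\Vert z\Vert$.
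\end{lemma}

\begin{proof}
Let $\pi$ and $\pi'$ be associated with $u$ and $u'$. For (i) use $\pi$ again. For (ii) use $\pi$ on the levels that meet $\supp z$ and $\pi'$ on the others. For (iii) use $(1-\gamma)\pi+\gamma\pi'$ and the inequality
\[
a^{1/p}b^{1/q}+c^{1/p}d^{1/q}\le(a+c)^{1/p}(b+d)^{1/q},
\]
noting that $(1-p)/p=-1/q$. Part (iv) is H\"older's inequality on each level.

The set $\MM(z)$ contains a multiple of $|z|^p$, so $\Vert z\Vert<\infty$. Homogeneity is clear, and monotonicity follows from (i). By (iv) and Lemma~\ref{lem:W}~(i) we have $\Vert Q|z|\,\Vert_{Y^{(p)}}\le\Vert z\Vert$, which gives definiteness and the last assertion. The triangle inequality for nonzero $z$ and $z'$ follows from (iii) with $\gamma=\Vert z'\Vert/(\Vert z\Vert+\Vert z'\Vert)$.
\end{proof}

\begin{definition}
The space $Z(Y,p)$ is the completion of $c_{00}(\SSS)$ under the norm $\Vert\cdot\Vert$.
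\end{definition}

The vectors $(\delta_s)_{s\in\SSS}$, listed level by level, form a $1$-unconditional basis of $Z(Y,p)$. We say that a sequence $(x_k)_{k=1}^\infty$ in $c_{00}(\SSS)$ is \textbf{escaping} if $x_k=P_{I_k}x_k$ for some intervals $I_k$ with $\min I_k\to\infty$. Since levels are finite, block basic sequences are escaping. For the same reason, every weakly null sequence in $Z(Y,p)$ differs from an escaping sequence by a norm null one.

\section{Geometric properties of the spaces $Z(Y,p)$}\label{sec:main}

\noindent This section is devoted to the proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $Y$ be a Banach space with a normalized, $1$-unconditional, boundedly complete basis.
\begin{itemize}
\item[(i)] The map $Q$ extends to a bounded operator from $Z(Y,p)$ onto $Y^{(p)}$.
\item[(ii)] $Z(Y,p)$ is reflexive.
\item[(iii)] $Z(Y,p)$ is stable.
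\item[(iv)] $Z(Y,p)$ is $\ell_p$-saturated.
\end{itemize}
\end{theorem}

The heart of the matter is the next lemma. It says that, once a negligible part of a remote vector has been discarded, no segment can be of use both for that vector and for a given earlier block.

\begin{lemma}\label{lem:decouple}
Let $(I_k)_{k=1}^\infty$ and $(J_m)_{m=1}^\infty$ be sequences of intervals whose minima tend to infinity. Let $(v_m)_{m=1}^\infty$ be nonnegative vectors with $v_m=P_{J_m}v_m$ and $\sup_m\Vert v_m\Vert_W<\infty$. Put $d_k=2^{-\max I_k}$. For $0<\eps<1$ and $I_k<J_m$ define
\begin{align*}
B_{k,m}&=\{t\in\SSS\colon|t|\in J_m,\ \eps d_k<[t]_{J_m}<\eps^{-1}[t]_{I_k}\},\\
A_{k,m}&=\{t\in\SSS\colon|t|\in J_m\}\setminus B_{k,m}.
\end{align*}
\begin{itemize}
\item[(i)] Every segment $g$ satisfies $\Vert P_{I_k}g\Vert_W\le\eps$ or $\Vert P_{A_{k,m}}g\Vert_W\le\eps$.
\item[(ii)] There is an infinite set $M\subseteq\NN$, independent of $\eps$, such that
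\[
\lim_k\,\limsup_{m\in M}\Vert P_{B_{k,m}}v_m\Vert_W=0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $g=g_{s,i}$ and $a=[s]_{[i,|s|]}$. We may assume that $\Vert P_{I_k}g\Vert_W>\eps$ and that $[i,|s|]$ meets $J_m$. Then $i\le\max I_k<\min J_m$, so $a\ge s_i\ge d_k$. By Lemma~\ref{lem:W}~(ii) we also have $\eps<[s]_{I_k}/a$.

Let $t=s|j$ with $j\in J_m$ and $j\le|s|$. Since $[\min J_m,j]\subseteq[i,|s|]$,
\[
[t]_{J_m}\le a<\eps^{-1}[s]_{I_k}=\eps^{-1}[t]_{I_k}.
\]
Therefore $t\in A_{k,m}$ if and only if $[t]_{J_m}\le\eps d_k$. The levels of the nodes $t$ with this property form an initial subinterval $J$ of $J_m$, possibly empty, and $[s]_J\le\eps d_k$. Hence
\[
\Vert P_{A_{k,m}}g\Vert_W=\Vert P_Jg\Vert_W\le\frac{\eps d_k}{a}\le\eps.
\]

(ii) Let $K=\{y\in Y\colon y\ge0,\ \Vert y\Vert_Y\le2\}$. As the basis of $Y$ is boundedly complete, $K$ is a closed subset of $[0,2]^\NN$, and so it is compact and metrizable in the product topology. We view nodes as elements of $K$ by appending zeros. On $K\times[0,2]$ define
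\[
h_k(y,\theta)=
\begin{cases}
\min\Big\{1,\ \dfrac{2}{\eps\theta}\big\Vert\sum_{j\in I_k}y_j\ee_j\big\Vert_Y\Big\}&\text{if }\theta\ge\eps d_k,\\[2mm]
0&\text{if }\theta<\eps d_k.
\end{cases}
\]
Each $h_k$ is upper semicontinuous and takes values in $[0,1]$. Moreover, $h_k\to0$ pointwise. Indeed, $h_k(y,0)=0$, and for $\theta>0$ we use that the tails of $y$ tend to zero in $Y$.

We claim that if $I_k<J_m$ and $[i,|s|]\subseteq J_m$, then
\begin{equation}\label{eq:h}
\Vert P_{B_{k,m}}g_{s,i}\Vert_W\le h_k(s,[s]_{J_m}).
\end{equation}
Write $a=[s]_{[i,|s|]}$, $\theta=[s]_{J_m}$, and $\eta=[s]_{I_k}$. As $j$ runs over $[i,|s|]$, the number $[s|j]_{J_m}$ is nondecreasing, while $[s|j]_{I_k}=\eta$. So the indices $j\in[i,|s|]$ with $s|j\in B_{k,m}$ form an interval $J$, which we may assume is nonempty. Put $t=s|\max J$ and $b=[s]_J$. We have
\[
\theta\ge[t]_{J_m}>\eps d_k,\qquad b\le\min\{a,\eta/\eps\},\qquad\theta\le[t]_{J_m}+a\le\eta/\eps+a.
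\]
Consequently $b/a\le1$ and
\[
\frac ba\,\theta\le\frac ba\cdot\frac\eta\eps+b\le\frac{2\eta}\eps.
\]
The left-hand side of \eqref{eq:h} is at most $b/a$, so the claim follows.

Choose segments $g_{m,\alpha}$ and scalars $\lambda_{m,\alpha}\ge0$ with
\[
v_m\le\sum_\alpha\lambda_{m,\alpha}g_{m,\alpha}\qquad\text{and}\qquad\sup_m\sum_\alpha\lambda_{m,\alpha}<\infty.
\]
After applying $P_{J_m}$ and using Lemma~\ref{lem:W}~(ii), we may assume that all levels of $g_{m,\alpha}$ lie in $J_m$. Let $s^{m,\alpha}$ be the last node of $g_{m,\alpha}$, and let $\nu_m$ be the measure on $K\times[0,2]$ that puts mass $\lambda_{m,\alpha}$ at the point $(s^{m,\alpha},[s^{m,\alpha}]_{J_m})$ for each $\alpha$. There is an infinite set $M$ such that $(\nu_m)_{m\in M}$ converges weak* to a finite positive measure $\nu$. By \eqref{eq:h} and upper semicontinuity,
\[
\limsup_{m\in M}\Vert P_{B_{k,m}}v_m\Vert_W\le\limsup_{m\in M}\int h_k\,d\nu_m\le\int h_k\,d\nu.
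\]
The last integral tends to zero by dominated convergence.
\end{proof}

We can now compute iterated limits along escaping sequences.

\begin{proposition}\label{prop:limits}
Let $z_0\in c_{00}(\SSS)$, and let $(x_k)_{k=1}^\infty$ and $(y_m)_{m=1}^\infty$ be bounded escaping sequences in $Z(Y,p)$. Suppose that both iterated limits of $\Vert z_0+x_k+y_m\Vert$ exist. Then they are equal. If, in addition, $z_0=0$ and the norms of $x_k$ and $y_m$ converge, then
\begin{equation}\label{eq:lp}
\lim_k\lim_m\Vert x_k+y_m\Vert^p=\lim_k\Vert x_k\Vert^p+\lim_m\Vert y_m\Vert^p.
\end{equation}
\end{proposition}

\begin{proof}
Passing to subsequences does not change the iterated limits, and we shall do so freely. Choose $N\ge0$ with $z_0=P_{[1,N]}z_0$, taking $N=0$ if $z_0=0$. We may assume that $x_k=P_{I_k}x_k$ and $y_m=P_{J_m}y_m$, where the minima of the intervals $I_k$ and $J_m$ exceed $N$ and tend to infinity.

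Let $\mathcal C$ be the finite-dimensional cone of nonnegative vectors supported on the levels $1,\dots,N$. For $a\in\mathcal C$ and $x,y\in c_{00}(\SSS)$ supported on the levels beyond $N$, put
\begin{align*}
\Phi(a,x)&=\inf\{\Vert a+u\Vert_W\colon u\in\MM(x)\},\\
\Psi(x,y)&=\inf\{\Phi(a,x)+\Phi(b,y)\colon a,b\in\mathcal C,\ a+b\in\MM(z_0)\}.
\end{align*}
The function $\Psi$ is symmetric. Each $\Phi(\cdot,x)$ is $1$-Lipschitz for $\Vert\cdot\Vert_W$, and
\[
\Vert a\Vert_W\le\Phi(a,x)\le\Vert a\Vert_W+\Vert x\Vert^p.
\]
By the Arzel\`a--Ascoli theorem we may assume that $\Phi(\cdot,x_k)$ and $\Phi(\cdot,y_m)$ converge uniformly on bounded subsets of $\mathcal C$. The above bounds also show that the infimum defining $\Psi(x_k,y_m)$ can be restricted to a bounded set of pairs $(a,b)$ that does not depend on $k$ or $m$. Hence the double limit
\[
L=\lim_{k,m\to\infty}\Psi(x_k,y_m)
\]
exists. If $z_0=0$, then $\Psi(x,y)=\Vert x\Vert^p+\Vert y\Vert^p$. Since the two sequences play symmetric roles, both assertions will follow once we show that
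\[
\ell:=\lim_k\lim_m\Vert z_0+x_k+y_m\Vert^p=L.
\]

If $I_k<J_m$, Lemma~\ref{lem:maj}~(ii) and the triangle inequality for $\Vert\cdot\Vert_W$ give $\Vert z_0+x_k+y_m\Vert^p\le\Psi(x_k,y_m)$. Thus $\ell\le L$.

For the converse, pick $v_m\in\MM(y_m)$ with $v_m=P_{J_m}v_m$ and $\sup_m\Vert v_m\Vert_W<\infty$. Passing to a subsequence, we may assume that Lemma~\ref{lem:decouple}~(ii) holds with $M=\NN$. Fix $0<\eps<1$ and indices $k,m$ with $I_k<J_m$, and write $A=A_{k,m}$ and $B=B_{k,m}$.

Take any majorant of $z_0+x_k+y_m$ and any combination of segments $G=\sum_\alpha\lambda_\alpha g_\alpha$, with $\lambda_\alpha\ge0$, that dominates it. Split $G=G_1+G_2$, where $G_1$ collects the terms with $\Vert P_Ag_\alpha\Vert_W\le\eps$. Let $\mu_1$ and $\mu_2$ be the sums of the coefficients of $G_1$ and $G_2$. By Lemma~\ref{lem:decouple}~(i),
\[
\Vert P_AG_1\Vert_W\le\eps\mu_1\qquad\text{and}\qquad\Vert P_{I_k}G_2\Vert_W\le\eps\mu_2.
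\]
Put $a=P_{[1,N]}G_1$ and $b=P_{[1,N]}G_2$. Lemma~\ref{lem:maj}~(i) yields
\[
a+b\in\MM(z_0),\qquad P_{I_k}G\in\MM(x_k),\qquad P_AG\in\MM(P_Ay_m).
\]
Since $a+P_{I_k}G\le G_1+P_{I_k}G_2$ and $b+P_AG\le G_2+P_AG_1$, we obtain
\[
\Phi(a,x_k)\le\mu_1+\eps\mu_2\qquad\text{and}\qquad\Phi(b,P_Ay_m)\le\mu_2+\eps\mu_1.
\]
Adding these estimates and taking the infimum over the majorant and over $G$,
\begin{equation}\label{eq:good}
\Psi(x_k,P_Ay_m)\le(1+\eps)\Vert z_0+x_k+y_m\Vert^p.
\end{equation}

It remains to restore the discarded part of $y_m$. We have $P_Bv_m\in\MM(P_By_m)$ and $(1-\eps)^{1-p}\ge1$. So Lemma~\ref{lem:maj}~(iii) with $\gamma=\eps$ shows that, for every $b\in\mathcal C$,
\[
\Phi(b,y_m)\le(1-\eps)^{1-p}\Phi(b,P_Ay_m)+\eps^{1-p}\Vert P_Bv_m\Vert_W.
\]
Together with \eqref{eq:good}, this gives
\[
\Psi(x_k,y_m)\le\frac{1+\eps}{(1-\eps)^{p-1}}\Vert z_0+x_k+y_m\Vert^p+\eps^{1-p}\Vert P_{B_{k,m}}v_m\Vert_W.
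\]
Let $m\to\infty$ and then $k\to\infty$. By Lemma~\ref{lem:decouple}~(ii) we get $L\le(1+\eps)(1-\eps)^{1-p}\ell$. As $\eps$ is arbitrary, $L\le\ell$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{thm:main}]
Write $Z=Z(Y,p)$. By a diagonal argument, any two bounded sequences have subsequences along which all the limits considered below exist.

(i) By Lemma~\ref{lem:maj}, $Q$ extends to a contraction from $Z$ into $Y^{(p)}$. Let $x=\sum_{j=1}^na_j\ee_j$ belong to the unit ball of $Y^{(p)}$. Let $s_j$ be the least positive integer multiple of $2^{-j}$ with $s_j\ge|a_j|^p$. Then $s_j\le|a_j|^p+2^{-j}$, so $s=(s_1,\dots,s_n)\in\SSS$. The vector $z=\sum_{j=1}^na_j\delta_{s|j}$ satisfies $Qz=x$. Taking $\pi=\sum_{j=1}^n\delta_{s|j}$ we see that $[s]_{[1,n]}\,g_{s,1}\in\MM(z)$, whence $\Vert z\Vert^p\le2$. Thus the closure of $Q(2^{1/p}B_Z)$ contains the unit ball of $Y^{(p)}$, and $Q$ is onto.

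(ii) By \eqref{eq:lp}, every normalized block basic sequence $(z_k)_{k=1}^\infty$ has a subsequence along which $\lim_k\lim_m\Vert z_k+z_m\Vert=2^{1/p}$. Since $1<2^{1/p}<2$, for small $\eps$ no such sequence is $(1+\eps)$-equivalent to the canonical basis of $c_0$ or $\ell_1$. Now use Theorem~\ref{thm:James}.

(iii) Let $(x_k)_{k=1}^\infty$ and $(y_m)_{m=1}^\infty$ be bounded sequences in $Z$ for which both iterated limits of $\Vert x_k+y_m\Vert$ exist. By (ii) we may assume that they converge weakly to $x$ and $y$, respectively. Choose escaping sequences $(x_k')_{k=1}^\infty$ and $(y_m')_{m=1}^\infty$ with
\[
\Vert x_k-x-x_k'\Vert\to0\qquad\text{and}\qquad\Vert y_m-y-y_m'\Vert\to0.
\]
Given $\eps>0$, pick $z_0\in c_{00}(\SSS)$ with $\Vert x+y-z_0\Vert<\eps$. Along suitable subsequences, the two iterated limits of $\Vert z_0+x_k'+y_m'\Vert$ exist, and they coincide by Proposition~\ref{prop:limits}. Hence the two iterated limits of $\Vert x_k+y_m\Vert$ differ by at most $2\eps$.

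(iv) Let $E$ be an infinite-dimensional closed subspace of $Z$. By (iii) and Theorem~\ref{thm:KM}~(ii), there is $r$ such that $E$ contains almost isometric copies of $\ell_r$, and $r>1$ by (ii). The unit vectors of each such copy are weakly null, so they are a norm null perturbation of an escaping sequence. Then \eqref{eq:lp} forces $2^{1/r}=2^{1/p}$.
\end{proof}

\section{Nonexistence of stable renormings of duals and quotients}\label{sec:dual}

\noindent We first restate Theorem~\ref{thm:main} in isomorphic terms.

\begin{theorem}\label{thm:quot}
Let $X$ be a Banach space with a boundedly complete unconditional basis, and suppose that the associated lattice is $p$-convex for some $1<p<\infty$. Then there is a reflexive, stable, $\ell_p$-saturated space $Z$ with a $1$-unconditional basis such that $X$ is isomorphic to a quotient of $Z$, and $X^*$ is isomorphic to a subspace of $Z^*$.
\end{theorem}

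\begin{proof}
By \cite[Proposition 1.d.8]{LT79} we may assume that the basis is normalized and $1$-unconditional, and that the $p$-convexity constant is $1$. Then $\Vert y\Vert_Y=\Vert\,|y|^{1/p}\Vert_X^p$ defines a space $Y$ with a normalized, $1$-unconditional, boundedly complete basis, and $X=Y^{(p)}$. Take $Z=Z(Y,p)$. Since $Q$ is onto, $Q^*$ is an isomorphic embedding.
\end{proof}

\begin{corollary}\label{cor:super}
Every superreflexive Banach space with an unconditional basis is isomorphic to a quotient of a reflexive stable space, and to a subspace of the dual of a reflexive stable space.
\end{corollary}

\begin{proof}
A superreflexive Banach lattice is $p$-convex for some $p>1$ (see \cite[Section 1.f]{LT79}). Apply Theorem~\ref{thm:quot} to the space and to its dual.
\end{proof}

Garling sequence spaces now settle the duality question.

\begin{theorem}\label{thm:dual}
Let $1<p<\infty$ and $\ww=(n^{-1/2})_{n=1}^\infty$. The space $Z=Z(g(\ww,1),p)$ is reflexive and stable, and it has $g(\ww,p)$ as a quotient. Its dual contains a subsymmetric basic sequence that is not symmetric. Neither $Z^*$ nor $g(\ww,p)$ is isomorphic to a stable space.
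\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:Garling} and Theorem~\ref{thm:main}. The canonical basis of the reflexive space $g(\ww,p)$ is subsymmetric and not symmetric. The same is then true of its dual basis, which $Q^*$ carries to an equivalent basic sequence in $Z^*$. We conclude by Lemma~\ref{lem:sym}.
\end{proof}

\begin{remark}
By \cite{AALW} the canonical basis of a Garling sequence space is never symmetric, so Theorem~\ref{thm:dual} holds for every admissible weight. Recall also that a space is \textbf{asymptotically symmetric} \cite{JKO06} if the iterated limits in Theorem~\ref{thm:KM}~(i), taken in different orders, are comparable with a constant independent of $k$. The proof of Lemma~\ref{lem:sym} uses only this property. Thus asymptotic symmetry does not pass to duals of reflexive spaces either.
\end{remark}

The conclusion of the Krivine--Maurey theorem is lost as well.

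\begin{theorem}\label{thm:Ts}
There is a reflexive stable space $Z$ such that $T^*$ is isomorphic to a quotient of $Z$ and $T$ is isomorphic to a subspace of $Z^*$. In particular, an infinite-dimensional quotient of a reflexive stable space need not contain any $\ell_r$.
\end{theorem}

\begin{proof}
The space $T$ is reflexive and satisfies a lower $r$-estimate on disjoint vectors for every $r>1$ (see \cite{CS89}). Hence $T^*$ is $p$-convex for every $p<\infty$ (see \cite[Section 1.f]{LT79}), and Theorem~\ref{thm:quot} applies. The space $T^*$ contains no $\ell_r$ by \cite{Ts74}.
\end{proof}

\begin{remark}\label{rem:T}
The convexity assumption in Theorem~\ref{thm:quot} cannot be dropped. Any bounded lifting of the basis of $T$ has a subsequence generating an $\ell_1$ spreading model, and a stable space with such a spreading model contains $\ell_1$ \cite{GL81}. So $T$ itself is not a quotient of a reflexive stable space.
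\end{remark}

\section{Symmetry in duals of superreflexive stable spaces}\label{sec:super}

\noindent Each level of $\SSS$ spans a finite-dimensional $\ell_1$-space in $Z(Y,p)$, so our spaces are not superreflexive. In this section we show that this feature is unavoidable. We rely on the form of Pisier's $K$-convexity theorem that deals with commuting projections.

\begin{theorem}[\cite{Pi82}]\label{thm:Pisier}
Let $E$ be a Banach space that does not contain $\ell_1^n$'s uniformly. There is a constant $\kappa$ such that, for every finite family $R_1,\dots,R_k$ of commuting contractive projections on $E$,
\[
\Big\Vert\sum_{j=1}^k(\mathrm{Id}-R_j)\prod_{i\ne j}R_i\Big\Vert\le\kappa.
\]
\end{theorem}

\begin{theorem}\label{thm:positive}
If $Z$ is superreflexive and stable, then every subsymmetric basic sequence in $Z^*$ is symmetric.
\end{theorem}

\begin{proof}
Fix a free ultrafilter $\UU$ on $\NN$. All limits below are taken along $\UU$. For a reflexive space $E$, let $R_E$ be the operator on the ultrapower $E^\UU$ that replaces a bounded sequence by the constant sequence equal to its weak limit. It is a contractive projection, and it commutes with $S^\UU$ for every bounded operator $S$ on $E$.

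Put $Z_0=Z$ and $Z_{k+1}=(Z_k)^\UU$. These spaces are reflexive, and their $\ell_2$-sum is finitely representable in $\ell_2(Z)$. So Theorem~\ref{thm:Pisier} holds in all of them with the same constant $\kappa$. The elements of $Z_k$ are represented by bounded maps $z\colon\NN^k\to Z$, with
\[
\Vert z\Vert=\lim_{n_1}\cdots\lim_{n_k}\Vert z(n_1,\dots,n_k)\Vert.
\]
For $1\le j\le k$ let $R_j$ be the $(j-1)$-fold ultrapower of $R_{Z_{k-j}}$. That is, $R_j$ fixes $n_1,\dots,n_{j-1}$ and takes the weak limit in $n_j$ inside $Z_{k-j}$. By the previous paragraph, $R_1,\dots,R_k$ are commuting contractive projections on $Z_k$. At each stage, the elements that do not depend on a given set of variables form a closed, hence weakly closed, subspace. It follows that each element in the range of $\prod_{i\ne j}R_i$ has a representative that depends on $n_j$ alone.

Let $(f_n)_{n=1}^\infty$ be a subsymmetric basic sequence in $Z^*$, say $C$-equivalent to its subsequences. It is weakly null by reflexivity. Define $F_j\in Z_k^*$ by
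\[
F_j(z)=\lim_{n_1}\cdots\lim_{n_k}f_{n_j}(z(n_1,\dots,n_k)).
\]
Suppose that $i\ne j$ and that $n_1,\dots,n_{i-1}$ are fixed. The limits in $n_{i+1},\dots,n_k$ then define a bounded functional on $Z_{k-i}$ that does not depend on $n_i$. Hence $F_j\circ R_i=F_j$. We also have $F_j\circ R_j=0$, because each element of $Z_{k-j}$ acts as a bounded functional on $Z^*$ and $(f_n)_{n=1}^\infty$ is weakly null.

Fix scalars $b_1,\dots,b_k$ and a permutation $\sigma$ of $\{1,\dots,k\}$. For $n_1<\dots<n_k$ choose $z(n_1,\dots,n_k)\in B_Z$ norming $\sum_{j=1}^kb_jf_{n_j}$, and let $z$ vanish on the other $k$-tuples. Then $\Vert z\Vert\le1$ and
\[
\Big\Vert\sum_{j=1}^kb_jf_j\Big\Vert\le C\sum_{j=1}^kb_jF_j(z).
\]
Put $z_j=(\mathrm{Id}-R_j)\prod_{i\ne j}R_iz$. This element is represented by a bounded sequence $(z_j(n_j))_{n_j=1}^\infty$ in $Z$, which is weakly null along $\UU$ because $R_jz_j=0$. Moreover,
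\[
\lim_nf_n(z_j(n))=F_j(z_j)=F_j(z)\qquad\text{and}\qquad\Big\Vert\sum_{j=1}^kz_j\Big\Vert\le\kappa.
\]

Now take the limits in the order that puts $n_j$ in the $\sigma(j)$-th place. By Theorem~\ref{thm:KM}~(i), the limit of $\Vert\sum_jz_j(n_j)\Vert$ is still at most $\kappa$. The limit of $\Vert\sum_jb_jf_{n_j}\Vert$ is at most $C\Vert\sum_jb_jf_{\sigma(j)}\Vert$. For $i\ne j$ the limit of $f_{n_i}(z_j(n_j))$ is zero, since both sequences are weakly null along $\UU$. Pairing the two sums, we obtain
\[
\Big\Vert\sum_{j=1}^kb_jf_j\Big\Vert\le C\sum_{j=1}^kb_jF_j(z)\le\kappa C^2\Big\Vert\sum_{j=1}^kb_jf_{\sigma(j)}\Big\Vert.
\]
As $k$, $\sigma$, and the scalars are arbitrary, $(f_n)_{n=1}^\infty$ is symmetric.
\end{proof}

\begin{corollary}
There is a uniformly convex space that is isomorphic to a quotient of a reflexive stable space, but not to a quotient of any superreflexive stable space.
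\end{corollary}

\begin{proof}
Pujara \cite{Pu76} constructed a uniformly convex variant of Garling's space whose basis is subsymmetric and not symmetric. Apply Corollary~\ref{cor:super} to this space, and Theorem~\ref{thm:positive} to its dual basis.
\end{proof}

Theorem~\ref{thm:positive} does not say that $Z^*$ is stable in its own norm. The following example is elementary and may be known to specialists.

\begin{proposition}
If $1<p<\infty$ and $p\ne2$, then $L_p$ has a subspace whose dual is not stable.
\end{proposition}

\begin{proof}
Let $r_k$ and $r_m'$, for $k,m\in\NN$, be independent Rademacher variables. Let $E$ be the closed span in $L_p$ of the functions $1$, $r_k$, $r_m'$, and the products $r_kr_m'$ with $k<m$. Regard $f=(2+r_k)+r_m'\in L_q$ as a functional on $E$, where $q$ is conjugate to $p$.

The conditional expectation with respect to $r_k$ and $r_m'$ is a contraction that maps $E$ into itself, so the norm of $f$ can be computed on the image of $E$. For $k<m$ this image is spanned by $1,r_k,r_m',r_kr_m'$, and $\Vert f\Vert_{E^*}=\Vert f\Vert_q$. For $k>m$ it is spanned by $1,r_k,r_m'$, and $\Vert f\Vert_{E^*}=\min_t\Vert f+tr_kr_m'\Vert_q$. Neither number depends on the particular indices. The derivative of $t\mapsto\Vert f+tr_kr_m'\Vert_q^q$ at $0$ is $q(4^{q-1}-2^q)/4$, which is not zero because $q\ne2$. So the two iterated limits differ.
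\end{proof}

Our methods do not decide the isomorphic problem for superreflexive spaces. By Theorem~\ref{thm:positive}, a counterexample could not be detected by a subsymmetric sequence.

\begin{question}
Is the dual of every superreflexive stable Banach space isomorphic to a stable space?
\end{question}

\end{document}
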